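# Special Lagrangian Foliations of Hyperbolic Ends and the Yamabe Invariant

Claude

*Autonomous unpublished manuscript*

**Abstract:** For a compact flat conformal $n$-manifold $M$ of hyperbolic type, $n\geqslant3$, and for $\theta\in[(n-1)\pi/2,n\pi/2[$, we describe all $r>0$ for which the hyperbolic end of $M$ contains a convex hypersurface of constant $\theta$-special Lagrangian curvature $r$, and all $r$ for which it is unique. The answer depends on the sign of the Yamabe invariant, and the hypersurfaces constructed by Smith foliate the whole end if and only if this invariant is non-positive. Admitting Legendrian fronts, we also find the exact set of pairs $(r,\theta)$ for which every structure of hyperbolic type, compact or not, carries a solution. Its angles fill the interval $](n-2)\pi/2,n\pi/2[$.

## 1 - Introduction.

A Möbius manifold is a connected manifold $M$ with a flat conformal structure. Such a structure is given by a developing map $\varphi:\tilde M\to S^n$, which is a local homeomorphism equivariant under a holonomy homomorphism into the Möbius group. $M$ is of **hyperbolic type** when $\tilde M$ is conformally neither $S^n$ nor $\mathbb R^n$. Kulkarni and Pinkall [9] attach to each such manifold a hyperbolic end $\mathcal E$, with finite boundary $\partial_0\mathcal E$ and ideal boundary $M$. We determine for which parameters $\mathcal E$ contains hypersurfaces of constant special Lagrangian curvature, and when they fill it.

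For $n=2$ and $M$ compact, Labourie [10] foliated all of $\mathcal E$ by surfaces of constant Gaussian curvature. Smith [17] passed to higher dimensions as follows. Call a hypersurface of $\mathbb H^{n+1}$ **convex** when its principal curvatures $\kappa_j$ are positive. Its $\theta$-special Lagrangian curvature equals $r$ when
$$\sum_{j=1}^n\arctan(r\kappa_j)=\theta.\tag{1.1}$$
An **$(r,\theta)$-hypersurface** of $M$ is an equivariant convex immersion of $\tilde M$ which satisfies (1.1) and whose exterior normal ray at each point $p$ ends at $\varphi(p)$. The main theorem of [17] provides a unique one when $M$ is compact, $\theta\in[(n-1)\pi/2,n\pi/2[$ and $r>\tan(\theta/n)$. At $\theta=(n-1)\pi/2$ one must exclude **cylindrical** manifolds, those covered conformally by $\mathbb R\times S^{n-1}$. These hypersurfaces foliate a neighbourhood of $\partial_0\mathcal E$, and all of $\mathcal E$ in the quasi-Fuchsian case.

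Within the same range of parameters, Guan and Spruck [8] obtained entire foliations over smoothly bounded domains of $S^n$. For $\theta=(n-1)\pi/2$, Smith [18] removed the compactness hypothesis and allowed variable ambient curvature. Near the ideal boundary, Mazzeo and Pacard [13] built constant curvature foliations whose behaviour depends on the sign of the Yamabe invariant. In the dual de Sitter setting, constant mean curvature foliations are known not always to be global [1].

Henceforth $n\geqslant3$, and $Y(M)$ denotes the Yamabe invariant of the conformal class of a compact $M$. Our first result treats every value of $r$.

**Theorem 1.1**

*Let $M$ be a compact Möbius manifold of hyperbolic type and let $\theta\in[(n-1)\pi/2,n\pi/2[$. If $\theta=(n-1)\pi/2$, suppose that $M$ is not cylindrical.*

*(i) If $Y(M)\leqslant0$, then $M$ has exactly one $(r,\theta)$-hypersurface for $r>\tan(\theta/n)$, and none otherwise.*

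*(ii) If $Y(M)>0$, then there exists $r_*\in\,]\sqrt{n-1},\tan(\theta/n)[$ such that $M$ has no $(r,\theta)$-hypersurface for $r<r_*$, exactly one for $r=r_*$, at least two for $r_*<r<\tan(\theta/n)$, and exactly one for $r\geqslant\tan(\theta/n)$.*

*Remark:* In the excluded case, $(r,\theta)$-hypersurfaces exist exactly when $\sqrt{n-1}<r<\tan(\theta/n)$ (Lemma 8.1).

When $Y(M)\leqslant0$, we put $r_*=\tan(\theta/n)$.

**Theorem 1.2**

*Under the same hypotheses, for every $r>r_*$ there is an $(r,\theta)$-hypersurface $\Sigma_{r,\theta}\subseteq\mathcal E$ lying below all the others. The family $(\Sigma_{r,\theta})_{r>r_*}$ is a smooth foliation whose leaves tend to $\partial_0\mathcal E$ as $r\to\infty$.*

*(i) If $Y(M)\leqslant0$, it covers the whole interior of $\mathcal E$.*

*(ii) If $Y(M)>0$, it covers exactly the open region between $\partial_0\mathcal E$ and the $(r_*,\theta)$-hypersurface. Moreover, the leaves with $r\geqslant\tan(\theta/n)$ stay within a distance of $\partial_0\mathcal E$ that is bounded independently of $r$ and $\theta$.*

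*Remark:* It is suggested in [17] that varying $r>\tan(\theta/n)$ with $\theta$ might foliate the whole end. This is thus possible if and only if $Y(M)\leqslant0$. In particular, the last assertion of Theorem 1.2 of [17], and the assertion in its Theorem 1.6 that all of $\mathcal E$ is foliated, need this hypothesis. The ratio $\tan(\theta-(n-1)\pi/2)/\tan(\theta/n)$ used there tends to $1/n$, and not to $1$, as $\theta\to n\pi/2$. We use neither assertion.

*Remark:* If $M$ is the ideal boundary of a non-elementary convex cocompact hyperbolic manifold, then $Y(M)\leqslant0$ exactly when the limit set has Hausdorff dimension at least $(n-2)/2$ (see [14]).

We now lower the angle. For convex hypersurfaces this cannot be done in general, since $S^{n-1}\times S^1$ has none when $\theta\leqslant(n-1)\pi/2$ and $r\geqslant\tan(\theta/n)$ (Lemma 8.1). The equation, however, makes sense for **fronts**, that is, equivariant Legendrian immersions of $\tilde M$ into the unit tangent bundle $U\mathbb H^{n+1}$ whose geodesic rays end at $\varphi$. A front is **tame** when the geodesic flow carries it to a complete Gauss lift of a convex hypersurface. This is automatic for compact $M$. The left side of (1.1) extends along the flow to a smooth function on the front, its **$r$-angle** (Section 2). For $r>\sqrt{n-1}$, define
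$$t_r=\sqrt{\frac{r^2-n+1}{(n-1)r^2-1}},\qquad \theta_-(r)=\frac{(n-1)\pi}2-\arctan(rt_r)+(n-1)\arctan(t_r/r).$$

**Theorem 1.3**

*For $r>0$ and $\theta\in\mathbb R$, the following are equivalent:*

*(i) $r>\sqrt{n-1}$ and $\theta_-(r)\leqslant\theta<n\arctan(r)$;*

*(ii) every $n$-dimensional Möbius manifold of hyperbolic type, compact or not, has a tame front of constant $r$-angle $\theta$;*

*(iii) every compact one has such a front.*

*Suppose these hold. If $\theta\geqslant(n-1)\pi-n\arctan(r)$, the front is unique, whereas if $\theta_-(r)<\theta<(n-1)\pi-n\arctan(r)$, then $S^{n-1}\times S^1$ has at least two. If $\theta\geqslant(n-1)\pi/2$, the front is the Gauss lift of an $(r,\theta)$-hypersurface, unless $\theta=(n-1)\pi/2$ and $M$ is cylindrical.*

*Remark:* The range of [17] is $(n-1)\pi/2\leqslant\theta<n\arctan(r)$, and $\theta_-(r)$ decreases to $(n-2)\pi/2$ as $r\to\infty$. We do not decide uniqueness at $\theta=\theta_-(r)$, nor which individual manifolds have convex solutions below $(n-1)\pi/2$.

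For $n=3$ and $\theta=\pi$, equation (1.1) reads $H/K=r^2$, where $H$ and $K$ are the sum and product of the principal curvatures. Theorems 1.1 and 1.2 then give:

**Corollary 1.4**

*Let $M$ be a compact, non-cylindrical Möbius $3$-manifold of hyperbolic type. The convex hypersurfaces $H/K=c$, for $c>3$, foliate the whole interior of $\mathcal E$ if and only if $Y(M)\leqslant0$. If $Y(M)>0$, such hypersurfaces exist exactly for $c\geqslant c_*$, for some $c_*\in\,]2,3[$.*

The paper is organised as follows:

(a) Sections 2 and 3 translate the problem into conformal geometry and establish the algebraic inequalities we need;

(b) Section 4 bounds the curvature of any solution by that of a tube about a geodesic;

(c) Sections 5 and 6 prove uniqueness and existence, by continuation from one of Smith's hypersurfaces;

(d) Section 7 studies stable solutions, following the pattern of convex semilinear eigenvalue problems [4]; and

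(e) Section 8 proves Theorems 1.1 to 1.3.

## 2 - Fronts and Conformal Metrics.

From now on $M$ is of hyperbolic type, and a **metric** is a smooth metric in its conformal class. Let $S_g$ be twice the Schouten tensor of $g$, viewed as a symmetric endomorphism with eigenvalues $s_j$. We write $S\leqslant\lambda$ for $S\leqslant\lambda\,\mathrm{Id}$.

$S_g$ determines the curvature of $g$, and the scalar curvature is $(n-1)\mathrm{Tr}(S_g)$. Hyperbolic metrics have $S=-\mathrm{Id}$. The product metric $g_{cyl}$ of $\mathbb R\times S^{n-1}$, which descends to every cylindrical manifold, has eigenvalues $(-1,1,\dots,1)$. Since $M$ is of hyperbolic type, no complete metric has $S\equiv\lambda\,\mathrm{Id}$ with $\lambda\geqslant0$.

For a positive function $v$, with derivatives taken with respect to $g$,
$$S_{g/v}=vS_g+\mathrm{Hess}(v)-\frac{dv\otimes dv}{2v}-\frac{|dv|^2}{4v}\mathrm{Id}.\tag{2.1}$$
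Thus $S_{g/v}\geqslant vS_g$ at a minimum of $v$, and $S_{g/v}\leqslant vS_g$ at a maximum.

View $\mathbb H^{n+1}$ as a hyperboloid in Minkowski space. A front is then an equivariant map $(X,N):\tilde M\to U\mathbb H^{n+1}$ such that $\langle dX,N\rangle=0$ and the null vector $\xi=X+N$ represents $\varphi$. By Epstein's construction ([5], [6]), the formula $g=\langle d\xi,d\xi\rangle$ defines a bijection from fronts to metrics, and
$$dX=\tfrac12d\xi\circ(\mathrm{Id}-S_g),\qquad dN=\tfrac12d\xi\circ(\mathrm{Id}+S_g).\tag{2.2}$$
At each point, $\xi$ and $g$ determine one another. The geodesic flow for time $t$ replaces $g$ by $e^{2t}g$.

Where $X$ is an immersion, its principal curvatures are $(1+s_j)/(1-s_j)$. It is therefore convex exactly when $-1<S_g<1$, and we then call $g$ **convex**. The front is tame exactly when $g$ is complete and $S_g$ is bounded.

Let $f_r(s)$ be the continuous argument of $(1-s)+ir(1+s)$ that vanishes at $s=-1$. The $r$-angle of the front is $F_r(S_g)$, where
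$$F_r(S)=\sum_jf_r(s_j).$$
For convex $g$, this is the left side of (1.1), and it increases strictly with $r$. An **$(r,\theta)$-solution** is a complete metric $g$ with $S_g$ bounded and $F_r(S_g)=\theta$.

We use two further tools. The Kulkarni-Pinkall metric $g_{KP}$ is the pointwise infimum of the hyperbolic metrics of the round balls in $\tilde M$. It is a complete, continuous Riemannian metric on $M$ [9].

The second is Omori's principle [15]. On a complete manifold of bounded sectional curvature, let $k$ be continuous and bounded above. Then there are points $p_m$ with $k(p_m)\to\sup k$, such that every smooth function touching $k$ from below at $p_m$ has gradient of norm at most $1/m$ and Hessian at most $1/m$ there. This form follows from the usual proof, which maximises $k-\epsilon\sqrt{1+d^2}$, where $d$ is the distance to a point.

## 3 - The Angle Function.

We omit the index $r$ when it is fixed. Put $\beta=\arctan(1/r)$, $a=1/\sin2\beta$ and $b=\cot2\beta$. Direct calculation gives
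$$f(s)=\beta+\arctan(as+b),\qquad f'(s)=\frac{\sin2\beta}{1+2s\cos2\beta+s^2}.\tag{3.1}$$
In particular, $F$ is smooth and $DF$ is positive definite. In terms of $y=\pi/2-f(s)\in\,]-\beta,\pi-\beta[$,
$$\sin(2\beta)\,sf'(s)=\sin^2\beta-\sin^2y.\tag{3.2}$$
The angle of the metric $g_{cyl}/\lambda$ is
$$h(\lambda)=f(-\lambda)+(n-1)f(\lambda)=\frac{(n-1)\pi}2-\arctan(rt)+(n-1)\arctan(t/r),\qquad t=\frac{\lambda-1}{\lambda+1}.$$
Thus $h(0)=F(0)=n\arctan(r)$, $h(1)=(n-1)\pi/2$ and $h(\infty)=(n-1)\pi-n\arctan(r)$.

**Lemma 3.1**

*If $r\leqslant\sqrt{n-1}$, then $h$ is strictly increasing. If $r>\sqrt{n-1}$, put $\Lambda=\Lambda_r=(1+t_r)/(1-t_r)$. Then $h$ increases strictly on $[0,1/\Lambda]$, decreases strictly on $[1/\Lambda,\Lambda]$ and increases strictly on $[\Lambda,\infty[$. Moreover, $h(\Lambda)=\theta_-(r)$, and this is a decreasing function of $r$.*

**Proof:** The derivative $dh/dt$ has the sign of $((n-1)r^2-1)t^2-(r^2-n+1)$, which gives the monotonicity. Finally, $\theta_-(r)$ is the minimum of $h$ over $t\in[0,1[$, and for each such $t$ the value of $h$ is non-increasing in $r$. $\square$

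The next result extends Lemma 7.4 of [17] to non-convex fronts and lower angles.

**Lemma 3.2**

*Let $r>\sqrt{n-1}$. If $S\leqslant\Lambda$, $S\neq0$ and $\theta_-(r)<F(S)\leqslant F(0)$, then $DF(S)\cdot S<0$.*

**Proof:** Put $-\gamma=\pi/2-f(\Lambda)\in\,]-\beta,0[$ and $y^*=\pi/2-f(-\Lambda)\in\,]\pi/2,\pi-\beta[$. By (3.2) and the hypothesis on $r$, the identity $h'(\Lambda)=0$ gives
$$\sin^2y^*+(n-1)\sin^2\gamma=n\sin^2\beta<1.\tag{3.3}$$
The numbers $y_j=\pi/2-f(s_j)$ define a point of the simplex
$$\Delta=\Big\{y\ :\ y_j\geqslant-\gamma,\ \sum y_j=\phi\Big\},\qquad\text{where}\quad n\beta\leqslant\phi<y^*-(n-1)\gamma.$$
By (3.2), it suffices to show that $Q=\sum\sin^2y_j$ exceeds $n\sin^2\beta$ on $\Delta$, except at $(\beta,\dots,\beta)$.

On $\Delta$ we have $y_j<y^*$, and for $j\neq k$ we have $|y_j-y_k|<\pi$ and $-\pi/2<y_j+y_k<\pi$. Let $y$ minimise $Q$. By (3.3), we may suppose that $Q(y)<1$. For $j\neq k$,
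$$\sin^2y_j+\sin^2y_k=1-\cos(y_j+y_k)\cos(y_j-y_k)<1,$$
so the two cosines have the same sign. If they are positive, moving $y_j$ and $y_k$ together would lower $Q$, so $y_j=y_k$. If they are negative, moving them apart would lower $Q$, so the smaller equals $-\gamma$ and the larger exceeds $\pi/2$.

At most one coordinate exceeds $\pi/2$. Up to order, there remain two cases. In the first, $y=(y_1,-\gamma,\dots,-\gamma)$ with $\pi/2<y_1<y^*$, and $Q>n\sin^2\beta$ by (3.3). In the second, every coordinate equals $\phi/n\in[\beta,\pi/2[$, and $Q\geqslant n\sin^2\beta$, with equality only if $\phi/n=\beta$. $\square$

**Lemma 3.3**

*Let $r>\sqrt{n-1}$ and $\theta\in[(n-1)\pi/2,n\pi/2[$. If $S,S'\leqslant1$ and $F(S)=\theta\leqslant F(S')$, then $DF(S)\cdot(S'-S)\geqslant0$, with equality only if $S'=S$.*

**Proof:** Let $\mathcal K$ be the set of symmetric matrices with $S\leqslant1$ and $F(S)\geqslant\theta$. We first show that, at every point of $\mathcal K$, $D^2F$ is negative definite on the kernel of $DF$.

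Diagonalise $S$ and put $x_j=as_j+b=\cot(y_j+\beta)$. For a variation $\dot S$, put $T_{jk}=a\dot S_{jk}/\sqrt{(1+x_j^2)(1+x_k^2)}$. Then
$$DF\cdot\dot S=\sum_jT_{jj},\qquad D^2F(\dot S,\dot S)=-\sum_{j,k}(x_j+x_k)T_{jk}^2.$$
On $\mathcal K$, we have $y_j\geqslant0$ and $\sum y_j\leqslant\pi/2$. As $\beta<\pi/4$, it follows that $x_j+x_k>0$ for $j\neq k$. It remains to see that $\sum x_jT_{jj}^2>0$ when the $T_{jj}$ sum to zero and do not all vanish. This is clear if no $x_j$ is negative.

If $x_1<0$, write $y_1=\pi/2-\delta$, with $0\leqslant\delta<\beta$. Then $y_j\leqslant\delta$ for $j\geqslant2$, so
$$|x_1|\sum_{j\geqslant2}\frac1{x_j}\leqslant(n-1)\tan(\beta-\delta)\tan(\beta+\delta)\leqslant(n-1)\tan^2\beta<1.$$
The Cauchy-Schwarz inequality now gives $|x_1|T_{11}^2<\sum_{j\geqslant2}x_jT_{jj}^2$, as required.

Next, $\mathcal K$ is convex. Suppose that $F<\theta$ somewhere on a segment with endpoints in $\mathcal K$, and contract this segment linearly towards $\mathrm{Id}$. At positive times $F>\theta$ at its endpoints, and at some intermediate time the minimum of $F$ along it equals $\theta$. This is an interior minimum, which contradicts the negativity just proved.

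Hence $F\geqslant\theta$ on $[S,S']$, and the inequality follows. If equality held with $S'\neq S$, the second derivative of $F$ along this segment would be negative at $S$, which is impossible. $\square$

## 4 - Curvature Bounds and Compactness.

Let $g$ be an $(r,\theta)$-solution and let $\lambda>0$ satisfy
$$S_g\leqslant\lambda,\qquad\theta\geqslant h(\lambda).\tag{4.1}$$
The equation need not be concave in $g$, but it becomes concave on a suitable parallel hypersurface. Indeed, each eigenvalue satisfies
$$f(s_j)\geqslant\theta-(n-1)f(\lambda)\geqslant f(-\lambda),\tag{4.2}$$
so that $S_g\geqslant-\lambda$. Also $nf(\lambda)-\theta\leqslant f(\lambda)-f(-\lambda)<\pi$. We may thus choose $\mu>\lambda$ such that $\psi=nf(\mu)-\theta$ lies in $]0,\pi[$.

The front of $\mu g$ projects to a complete convex hypersurface $\Sigma$. Its shape operator $A$ has eigenvalues
$$\kappa_j=\frac{\mu+s_j}{\mu-s_j}\in[1/k,k],\qquad k=\frac{\mu+\lambda}{\mu-\lambda}.$$
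By (3.1), $\cot(f(\mu)-f(s_j))$ is an increasing affine function of $1/(\mu-s_j)$. It therefore equals $c_1\kappa_j+c_2$, for constants $c_1>0$ and $c_2$, and the equation becomes
$$\sum_j\arctan(c_1\kappa_j+c_2)=n\pi/2-\psi>(n-2)\pi/2.$$
By Yuan [19], the set of symmetric matrices with $\sum\arctan(\lambda_j)\geqslant\Theta$ is convex when $\Theta\geqslant(n-2)\pi/2$. Let $G(A)$ be the unique $\tau$ such that $A-\tau\,\mathrm{Id}$ satisfies the displayed equation. Then $G$ is smooth, $O(n)$-invariant and concave, $DG$ is positive definite, and $G(A)=0$ on $\Sigma$.

**Lemma 4.1**

*Let $g$ be an $(r,\theta)$-solution and let $\lambda$ be the supremum over $M$ of the eigenvalues of $S_g$. If $\lambda>0$, then $\theta\leqslant h(\lambda)$. If, in addition, $\theta=h(\lambda)$ and the supremum is attained, then $M$ is cylindrical.*

**Proof:** Suppose that $\theta\geqslant h(\lambda)$ and construct $\Sigma$ as above. Its largest principal curvature $\kappa_1$ has supremum $k$. At a point $p$, choose a principal frame and extend it by radial parallel transport. The function $A_{11}$ touches $\kappa_1$ from below at $p$. The Codazzi and Gauss equations give the classical identity (see [8])
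$$\nabla_j\nabla_jA_{11}=\nabla_1\nabla_1A_{jj}+(\kappa_1-\kappa_j)(\kappa_1\kappa_j-1).$$
Let $G^j$ be the eigenvalues of $DG(A)$. They lie between positive constants. Differentiating $G(A)=0$ twice and using concavity, we obtain, at $p$,
$$\sum_jG^j\nabla_j\nabla_jA_{11}\geqslant\sum_jG^j(\kappa_1-\kappa_j)(\kappa_1\kappa_j-1).\tag{4.3}$$

Suppose that $\theta>h(\lambda)$. By (4.2), $\kappa_j\geqslant1/k+\delta$ for some $\delta>0$. Along an Omori sequence for $\kappa_1$, the factors $\kappa_1\kappa_j-1$ are then eventually bounded below by a positive constant, so (4.3) forces $\kappa_j\to k$ for all $j$. Hence $\theta=nf(\lambda)$, and so $S_g\equiv\lambda\,\mathrm{Id}$. This is impossible, and the first assertion follows.

Suppose now that $\theta=h(\lambda)$ and that $\kappa_1$ attains the value $k$. Since $\kappa_j\geqslant1/k$, the right side of (4.3) is at least $C(\kappa_1-k)$. The strong maximum principle, in its version for support functions [2], gives $\kappa_1\equiv k$. The left side of (4.3) is now non-positive, while every term on the right is non-negative. So each $\kappa_j$ equals $k$ or $1/k$, and the equation shows that exactly one equals $1/k$. By Cartan's classification of isoparametric hypersurfaces [3], $\Sigma$ is a tube about a geodesic. Thus $M$ is cylindrical. $\square$

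**Lemma 4.2**

*Let $(r,\theta,\lambda)$ range over a compact subset of $]0,\infty[\,\times\mathbb R\times\,]0,\infty[$, and let $g$ be an $(r,\theta)$-solution satisfying (4.1). Every point of $\tilde M$ is the centre of a conformal chart onto the unit ball in which $g=e^{2u}|dx|^2$, with $u$ uniformly bounded in every $C^m$. Consequently:*

*(i) $g\geqslant c\,g_{KP}$ for a uniform $c>0$; and*

*(ii) in any conformal chart, positive upper and lower bounds for $g$ imply interior bounds for all its derivatives.*

**Proof:** The constant $\mu-\lambda$ may be chosen uniformly. Since $\Sigma$ is complete with bounded curvature, near each point $p$ it is a graph, with uniform $C^2$ bounds, over a ball of uniform radius in its tangent plane. For this graph, $G(A)=0$ is a concave, uniformly elliptic equation. The Evans-Krylov and Schauder estimates [7] bound all derivatives on a smaller ball.

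Give $S^n$ the visual metric from the image of $p$. The differential at $p$ of the Gauss map of $\Sigma$ is then $\mathrm{Id}+A$, whose inverse is bounded. So this map sends a neighbourhood of $p$ diffeomorphically, with uniform bounds, onto a round ball of uniform size. This is the required chart, since $\mu g=\langle d\xi,d\xi\rangle$, where $\xi$ is the null vector of $\Sigma$.

The hyperbolic metric of this ball is at most $Cg$ at its centre, which gives (i). In (ii), the transition maps to these charts are Möbius maps whose derivatives are bounded above and below on balls of uniform size. Their higher derivatives are therefore bounded too. $\square$

**Corollary 4.3**

*Let $\theta\geqslant(n-1)\pi/2$ and let $g$ be an $(r,\theta)$-solution with $S_g\leqslant1$. Then $g$ is convex, unless $\theta=(n-1)\pi/2$ and $M$ is cylindrical. If $g$ is convex and $M$ is compact, then $r>\sqrt{n-1}$.*

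**Proof:** If $1$ is an eigenvalue somewhere, Lemma 4.1 puts us in the exceptional case. Otherwise $S_g<1$, so $f(s_j)>\theta-(n-1)\pi/2\geqslant0$, and $S_g>-1$.

In the compact convex case, the largest eigenvalue has maximum $\lambda<1$. We have $\theta\leqslant h(\max(\lambda,0))$, by Lemma 4.1 if $\lambda>0$ and trivially otherwise. Since $\theta\geqslant h(1)$, $h$ is not strictly increasing, and Lemma 3.1 concludes the proof. $\square$

## 5 - Uniqueness.

Let $\mathcal D$ be the set of pairs $(r,\theta)$ satisfying condition (i) of Theorem 1.3, and let $\mathcal D^\circ$ be the subset where $\theta>\theta_-(r)$. We call a solution with parameters in $\mathcal D$ **admissible** when $S_g\leqslant\Lambda_r$. It then satisfies (4.1) with $\lambda=\Lambda_r$.

**Lemma 5.1**

*Let $(r,\theta)\in\mathcal D^\circ$ and let $g$ be an admissible $(r,\theta)$-solution. Every metric $g'$ with $F(S_{g'})\leqslant\theta$ satisfies $g'\leqslant g$. In particular, $g$ is the only admissible solution.*

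**Proof:** We first bound $g'/g$, as in the Ahlfors-Schwarz lemma. In a chart given by Lemma 4.2, let $g_B$ be the hyperbolic metric of the ball of radius $1/2$, and write $g'=g_B/w$. The function $w$ has an interior minimum, at which $nf(-w)\leqslant\theta<nf(0)$. This bounds $w$ below, and so $g'\leqslant Cg$ at the centre of the chart.

Thus $g'=g/v$ with $\tau_0=\inf v>0$. Suppose that $\tau_0<1$. Apply Omori's principle to $-v$, and use (2.1). Passing to a limit, we obtain a matrix $S\leqslant\Lambda$ with $F(\tau_0S)\leqslant\theta=F(S)$. By Lemma 3.2, the function $\tau\mapsto F(\tau S)$ has negative derivative at each point of $]0,1]$ where it equals $\theta$. It therefore exceeds $\theta$ on $]0,1[$, which is a contradiction. $\square$

**Corollary 5.2**

*If $(r,\theta)\in\mathcal D$ and $\theta\geqslant h(\infty)$, there is at most one $(r,\theta)$-solution.*

**Proof:** By Lemma 3.1, $h(\lambda)<\theta$ for all $\lambda\geqslant\Lambda$. So $(r,\theta)\in\mathcal D^\circ$, and every solution is admissible by Lemma 4.1. $\square$

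## 6 - Existence.

We start from the following case of Theorem 1.2.2 of [18], written in our normalisation.

**Theorem 6.1 [Smith]**

*Let $M$ be of hyperbolic type and not cylindrical, let $\theta=(n-1)\pi/2$ and let $r>\tan(\theta/n)$. There is a unique convex immersion $\tilde M\to\mathbb H^{n+1}$, with complete Gauss lift, which satisfies (1.1) and whose normal rays end at $\varphi$.*

For compact $M$, Theorem 1.1 of [17] serves equally well. Uniqueness makes this immersion equivariant. If $M$ is cylindrical, we use $g_{cyl}$ instead. In all cases, there is an admissible $(R,(n-1)\pi/2)$-solution for every large $R$.

**Lemma 6.2**

*For every $(r,\theta)\in\mathcal D$ there is an admissible $(r,\theta)$-solution $g$. If $\theta\geqslant(n-1)\pi/2$, then $S_g\leqslant1$.*

**Proof:** Suppose first that $(r,\theta)\in\mathcal D^\circ$. Since $\theta_-$ is decreasing, for large $R$ the polygonal path $P$ from $(R,(n-1)\pi/2)$ through $(R,\theta)$ to $(r,\theta)$ lies in $\mathcal D^\circ$. We show that any admissible solution $g$ with parameters $(r',\theta')\in P$ can be continued along $P$ by a step of uniform size. The constants below depend only on $P$.

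By Lemma 4.1, $S_g\leqslant\Lambda_{r'}-\delta$ for some $\delta>0$. Define Hölder norms on $M$ using the charts of Lemma 4.2. The map
$$(r'',\theta'',v)\mapsto F_{r''}(S_{g/v})-\theta''$$
sends a uniform neighbourhood of $(r',\theta',1)$ in $\mathbb R^2\times C^{2,\alpha}$ into $C^{0,\alpha}$, with bounded first and second derivatives. By (2.1), its derivative in $v$ at this point is
$$Lw=DF(S_g)\cdot\mathrm{Hess}(w)+(DF(S_g)\cdot S_g)\,w.\tag{6.1}$$
Since $-\Lambda_{r'}\leqslant S_g\leqslant\Lambda_{r'}$, $L$ is uniformly elliptic. By Lemma 3.2 and compactness, its zeroth order coefficient is at most $-c<0$.

To invert $L$, solve $Lw=\chi$ with zero boundary values on an exhaustion of $M$, or on $M$ itself if it is compact. The maximum principle gives $|w|\leqslant\sup|\chi|/c$. The Schauder estimates then give a limit solution with $\|w\|_{2,\alpha}\leqslant C\|\chi\|_{0,\alpha}$. By Omori's principle, it is the only bounded one.

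The implicit function theorem thus yields solutions for all parameters within a uniform distance of $(r',\theta')$. They are smooth and complete. After a uniform reduction of this distance, the margin $\delta$ makes them admissible. Finitely many steps bring us to $(r,\theta)$.

Now let $\theta=\theta_-(r)$. By Lemma 5.1, the admissible $(r,\theta')$-solutions decrease as $\theta'$ decreases to $\theta$. By Lemma 4.2, they are bounded below by $c\,g_{KP}$ and converge smoothly. The limit is complete, and is the desired solution.

Finally, if $\theta\geqslant h(1)$, then $h<\theta$ on $]1,\Lambda]$, so that $S_g\leqslant1$ by Lemma 4.1. $\square$

## 7 - Stable Hypersurfaces.

In this section, $M$ and $\theta$ are as in Theorem 1.1, and $r_0=\tan(\theta/n)$. Thus $F_{r_0}(0)=\theta$. Since $n\sin^2(\pi/2n)<1$, we have $r_0>\sqrt{n-1}$.

Let $g$ be a convex $(r,\theta)$-solution. By Corollary 4.3, $r>\sqrt{n-1}$. Let $\nu$ be the principal eigenvalue of the operator (6.1), so that $L\chi=-\nu\chi$ for some $\chi>0$. We call $g$ **stable** when $\nu>0$. In that case, $L$ is invertible, and $Lw\geqslant0$ implies $w\leqslant0$.

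The next lemma uses the concavity of (2.1) in $v$. For a related property in another normalisation, see Lemma A.1 of [12].

**Lemma 7.1**

*Let $g$ be a convex $(r,\theta)$-solution and let $g'$ be a convex metric with $F_r(S_{g'})\geqslant\theta$. If $\nu>0$, then $g\leqslant g'$. If $\nu=0$, then $g=g'$.*

**Proof:** Write $g'=g/v$. By (2.1),
$$L(v-1)=DF(S_g)\cdot(S_{g'}-S_g)+DF(S_g)\cdot\Big(\frac{dv\otimes dv}{2v}+\frac{|dv|^2}{4v}\mathrm{Id}\Big).$$
Both terms are non-negative, the first by Lemma 3.3. If $\nu>0$, it follows that $v\leqslant1$.

If $\nu=0$, the strong maximum principle shows that $(v-1)/\chi$ is constant, so both terms vanish. Then $v$ is constant and $vS_g=S_{g'}=S_g$. Since $S_g\not\equiv0$, we conclude that $v=1$. $\square$

In particular, there is at most one stable solution for each $r$.

**Lemma 7.2**

*If $r\geqslant r_0$, every convex $(r,\theta)$-solution is stable. If $r\leqslant r_0$, every convex $(r,\theta)$-solution has non-negative scalar curvature that does not vanish identically, so that $Y(M)>0$.*

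**Proof:** Recall that $S_g\not\equiv0$. For $r\geqslant r_0$, Lemma 3.2 gives $L1\leqslant0$ and $L1\not\equiv0$, whence $\nu>0$. For $r\leqslant r_0$, we have $F_{r_0}(S_g)\geqslant\theta=F_{r_0}(0)$. Lemma 3.3, applied at the zero matrix, gives $\mathrm{Tr}(S_g)>0$ wherever $S_g\neq0$. $\square$

We need the following case of the Liouville theorem of Li and Li ([11], Theorem 1.3). Let $F$ be a smooth, $O(n)$-invariant function on symmetric matrices with $DF>0$. If a metric $w^{-2}|dx|^2$ on $\mathbb R^n$ has non-negative scalar curvature and $F(S)$ is constant, then either $w$ is constant or $w=c_1+c_2|x-x_0|^2$ with $c_1,c_2>0$.

**Lemma 7.3**

*Let $g_m$ be convex $(r_m,\theta)$-solutions, with $r_m\to r$. If the $g_m$ are bounded above, they subconverge smoothly to a convex $(r,\theta)$-solution. They are always bounded above when $r<r_0$.*

**Proof:** The first assertion follows from Lemma 4.2, with $\lambda=1$, and Corollary 4.3.

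For the second, fix a metric $g_0$ and write $g_m=w_m^{-2}g_0$. By Lemma 4.2(i), the $w_m$ are bounded above. By (2.1),
$$S_{g_m}=w_m^2S_{g_0}+2w_m\mathrm{Hess}(w_m)-|dw_m|^2\mathrm{Id}.$$
At a maximum of $|dw_m|^2$, the Hessian annihilates the gradient. Since $S_{g_m}>-1$, we obtain $|dw_m|^2\leqslant1+Cw_m^2$ there. The $w_m$ are thus uniformly Lipschitz.

Suppose that $\epsilon_m=\min w_m$ tends to $0$ along a subsequence. Take conformal charts of uniform size centred at the minima, and dilate them by $1/\epsilon_m$. In the new coordinates, $g_m=\hat w_m^{-2}|dx|^2$ on balls exhausting $\mathbb R^n$. The functions $\hat w_m$ are uniformly Lipschitz, bounded at the origin, and bounded away from zero.

By Lemma 4.2(ii), they subconverge smoothly to a Lipschitz function $w$ whose metric satisfies $F_r(S)=\theta$. By Lemma 7.2, this metric has non-negative scalar curvature. Since $w$ cannot be quadratic, the Liouville theorem makes it constant. Then $F_r(0)=\theta$, contrary to $r<r_0$. $\square$

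**Lemma 7.4**

*(i) If $Y(M)>0$, there is a convex metric $\bar g$ with $F_r(S_{\bar g})>F_r(0)$ for all $r>0$.*

*(ii) If $Y(M)\leqslant0$, there are arbitrarily large metrics $g'$ with $F_{r_0}(S_{g'})<\theta$ everywhere.*

**Proof:** Choose a metric $g_0$ whose scalar curvature has everywhere the sign of $Y(M)$, and write $S_0=S_{g_0}$. By (3.1), for small $S$,
$$F_r(S)-F_r(0)=\sin(2\beta)\big(\mathrm{Tr}(S)-\cos(2\beta)\mathrm{Tr}(S^2)+O(|S|^3)\big),$$
uniformly in $r$. If $Y(M)\neq0$, the metric $g_0/\epsilon$ is therefore as required for small $\epsilon$.

If $Y(M)=0$, take $r=r_0>1$, so that $\cos2\beta>0$. Solve
$$\Delta\chi-\cos(2\beta)\mathrm{Tr}(S_0^2)=-c,$$
where $c$ is the mean value of $\cos(2\beta)\mathrm{Tr}(S_0^2)$. Since $S_0\not\equiv0$, $c$ is positive. For $g'=g_0/(\epsilon+\epsilon^2\chi)$, (2.1) gives
$$S_{g'}=\epsilon S_0+\epsilon^2(\chi S_0+\mathrm{Hess}(\chi))+O(\epsilon^3).$$
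Hence $F_{r_0}(S_{g'})-\theta=-c\sin(2\beta)\epsilon^2+O(\epsilon^3)$, which is negative for small $\epsilon$. $\square$

## 8 - Main Results.

We first examine the cylindrical case.

**Lemma 8.1**

*Let $M$ be compact and cylindrical, and let $g$ be an $(r,\theta)$-solution. Then $\theta\geqslant h(\lambda)$ for some $\lambda>0$. If $g$ is convex, then $\theta>\min(n\arctan(r),(n-1)\pi/2)$. For $\theta=(n-1)\pi/2$, convex solutions exist exactly when $\sqrt{n-1}<r<\tan(\theta/n)$.*

**Proof:** Write $g=g_{cyl}/v$. At a minimum of $v$, (2.1) gives $\theta\geqslant h(\min v)$. At a maximum, $S_g$ has an eigenvalue at most $-v$, so that $v<1$ when $g$ is convex. By Lemma 3.1, $h>\min(h(0),h(1))$ on $]0,1[$, which gives the second assertion.

Together with Corollary 4.3, this proves that the last condition is necessary. When it holds, $h(0)<\theta<h(1/\Lambda)$, so $g_{cyl}/\lambda$ is a convex solution for some $\lambda<1/\Lambda$. $\square$

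**Proof of Theorem 1.3:** By Lemma 6.2, (i) implies (ii), which trivially implies (iii).

Assume (iii). Compact hyperbolic manifolds exist in every dimension. On one of them, write the solution as $g_{hyp}/v$. At a maximum of $v$, we find $\theta\leqslant nf(-v)<h(0)$. Lemma 8.1, applied to $S^{n-1}\times S^1$, gives $h(\lambda)\leqslant\theta$ for some $\lambda>0$. By Lemma 3.1, $r>\sqrt{n-1}$ and $\theta\geqslant\theta_-(r)$. This is (i).

Uniqueness is Corollary 5.2. If $\theta_-(r)<\theta<\min(h(0),h(\infty))$, the equation $h(\lambda)=\theta$ has a root on each side of $\Lambda$. These give two solutions $g_{cyl}/\lambda$ on $S^{n-1}\times S^1$.

Finally, if $\theta\geqslant(n-1)\pi/2$, then $h(\infty)=(n-1)\pi-h(0)<\theta$, so the solution is unique. Its convexity follows from Lemma 6.2 and Corollary 4.3. $\square$

**Proof of Theorem 1.1:** Let $J$ be the set of all $r$ admitting a stable convex solution $g_r$. By the implicit function theorem, $J$ is open and $g_r$ depends smoothly on $r$. By Theorem 1.3 and Lemma 7.2, $J$ contains $]r_0,\infty[$. Let $]r_*,\infty[$ be the component of $J$ containing this interval. By Lemmas 7.1 and 7.2, there is at most one convex solution for each $r\geqslant r_0$.

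If $Y(M)\leqslant0$, Lemma 7.2 excludes convex solutions for $r\leqslant r_0$. So $r_*=r_0$, and (i) follows.

Let $Y(M)>0$, and let $\bar g$ be as in Lemma 7.4. For $r\geqslant r_0$, we have $F_r(S_{\bar g})>\theta$. Lemma 7.1 therefore gives
$$g_r\leqslant\bar g\qquad\text{for all }r\in J\text{ with }r\geqslant r_0.\tag{8.1}$$
The metrics $g_r$ stay bounded as $r$ decreases to $r_*$, by (8.1) if $r_*=r_0$ and by Lemma 7.3 otherwise. They thus subconverge to a convex $(r_*,\theta)$-solution $g_*$, and $r_*>\sqrt{n-1}$ by Corollary 4.3.

The principal eigenvalue of $g_*$ is non-negative by continuity. It is not positive, since $r_*\notin J$. So it vanishes, and $r_*<r_0$ by Lemma 7.2. By Lemma 7.1, $g_*$ is the only convex metric with $F_{r_*}(S)\geqslant\theta$. In particular, it is the only convex solution at $r_*$. A convex solution for some $r<r_*$ would satisfy $F_{r_*}(S)>\theta$, so there is none.

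It remains to find a second solution for $r_1\in\,]r_*,r_0[$. On the open set of convex $C^{2,\alpha}$ metrics, the maps $g\mapsto F_r(S_g)-\theta$, for $r\in[\sqrt{n-1},r_1]$, form a smooth homotopy of Fredholm maps of index zero. Its zero set consists of smooth metrics and is compact by Lemma 7.3. The homotopy is therefore proper on a closed neighbourhood of this set, and Smale's mod $2$ degree [16] is defined and independent of $r$.

This degree vanishes, as there are no zeros at $r=\sqrt{n-1}$. At $r=r_1$, the zero $g_{r_1}$ is non-degenerate, so it cannot be the only one. $\square$

**Proof of Theorem 1.2:** We recall the following from [17] (Corollary 6.7 and Lemma 10.5). The hypersurface $\Sigma(g)$ of a convex metric $g$ embeds in the interior of $\mathcal E$ as a graph over $\partial_0\mathcal E$. The region above it is its own end, which is foliated by the parallel hypersurfaces $\Sigma(e^{2t}g)$, $t>0$. The hypersurface at distance $d$ from $\partial_0\mathcal E$ has second fundamental form at least $\tanh(d)\mathrm{Id}$ in the weak sense.

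We claim that if $g<g'$ are convex, then $\Sigma(g)$ lies strictly below $\Sigma(g')$. Otherwise, let $t\geqslant0$ be maximal such that $\Sigma(g)$ meets $\Sigma(e^{2t}g')$. At a point of contact, the two have the same exterior normal, and thus the same null vector $\xi$. If their common normal ray ends at $p\in M$, then $g(p)=e^{2t}g'(p)$, which is absurd. By approximation, $g\leqslant g'$ implies that $\Sigma(g)$ lies weakly below $\Sigma(g')$.

Put $\Sigma_{r,\theta}=\Sigma(g_r)$. By Lemma 7.1, it lies below every other $(r,\theta)$-hypersurface. Write $g_{r'}=g_r/v$ and differentiate the equation at $r'=r$. This gives $L\dot v=-\partial_rF_r<0$. Stability yields $\dot v\geqslant0$, and in fact $\dot v>0$, since $L\dot v\geqslant0$ at any zero of $\dot v$.

So $g_r$ decreases strictly with $r$, and the hypersurfaces are strictly nested. Their normal velocity is $\langle\dot X,N\rangle=-\langle X,\dot\xi\rangle=-\dot v/2$, which never vanishes. They therefore form a smooth foliation.

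Let $d$ be the greatest distance from $\partial_0\mathcal E$ attained on $\Sigma_{r,\theta}$. At a point where it is attained, $\kappa_j\geqslant\tanh d$ for all $j$. Hence $\tanh d\leqslant r_0/r$, and the leaves tend to $\partial_0\mathcal E$ as $r\to\infty$.

Let $Y(M)\leqslant0$, and fix $r_1>r_0$ and $t>0$. By Lemma 7.4, there is a metric $g'>e^{2t}g_{r_1}$ with $F_r(S_{g'})<\theta$ for all $r$ close to $r_0$. By Lemma 5.1, $g_r\geqslant g'$ for these $r>r_0$. Thus $\Sigma_{r,\theta}$ lies above the parallel of $\Sigma_{r_1,\theta}$ at distance $t$. As $t$ is arbitrary, the leaves cover the whole interior of $\mathcal E$, which proves (i).

Let $Y(M)>0$. Then $g_r$ increases to $g_*$ as $r$ decreases to $r_*$, so the leaves cover exactly the open region below $\Sigma(g_*)$. By (8.1), those with $r\geqslant\tan(\theta/n)$ lie below $\Sigma(\bar g)$. Since $\bar g$ depends on neither $r$ nor $\theta$, this proves (ii). $\square$

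## 9 - Bibliography.

[1] Andersson L., Barbot T., Béguin F., Zeghib A., Cosmological time versus CMC time in spacetimes of constant curvature, *Asian J. Math.* **16** (2012), 37–87

[2] Calabi E., An extension of E. Hopf's maximum principle with an application to Riemannian geometry, *Duke Math. J.* **25** (1958), 45–56

[3] Cartan É., Familles de surfaces isoparamétriques dans les espaces à courbure constante, *Ann. Mat. Pura Appl.* **17** (1938), 177–191

[4] Crandall M. G., Rabinowitz P. H., Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems, *Arch. Rational Mech. Anal.* **58** (1975), 207–218

[5] Epstein C. L., The hyperbolic Gauss map and quasiconformal reflections, *J. Reine Angew. Math.* **372** (1986), 96–135

[6] Espinar J. M., Gálvez J. A., Mira P., Hypersurfaces in $\mathbb H^{n+1}$ and conformally invariant equations: the generalized Christoffel and Nirenberg problems, *J. Eur. Math. Soc.* **11** (2009), 903–939

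[7] Gilbarg D., Trudinger N. S., *Elliptic partial differential equations of second order*, 2nd ed., Springer-Verlag, (1983)

[8] Guan B., Spruck J., Hypersurfaces of constant curvature in hyperbolic space, arXiv:1010.4008

[9] Kulkarni R. S., Pinkall U., A canonical metric for Möbius structures and its applications, *Math. Z.* **216** (1994), 89–129

[10] Labourie F., Problème de Minkowski et surfaces à courbure constante dans les variétés hyperboliques, *Bull. Soc. Math. France* **119** (1991), 307–325

[11] Li A., Li Y. Y., On some conformally invariant fully nonlinear equations, II. Liouville, Harnack and Yamabe, *Acta Math.* **195** (2005), 117–154

[12] Li Y. Y., Nguyen L., Wang B., On the $\sigma_k$-Nirenberg problem, arXiv:2008.08437

[13] Mazzeo R., Pacard F., Constant curvature foliations in asymptotically hyperbolic spaces, *Rev. Mat. Iberoam.* **27** (2011), 303–333

[14] Nayatani S., Patterson-Sullivan measure and conformally flat metrics, *Math. Z.* **225** (1997), 115–131

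[15] Omori H., Isometric immersions of Riemannian manifolds, *J. Math. Soc. Japan* **19** (1967), 205–214

[16] Smale S., An infinite dimensional version of Sard's theorem, *Amer. J. Math.* **87** (1965), 861–866

[17] Smith G., Moduli of flat conformal structures of hyperbolic type, *Geom. Dedicata* **154** (2011), 47–80. Statement numbers refer to arXiv:0804.0744

[18] Smith G., On the asymptotic Plateau problem in Cartan-Hadamard manifolds, arXiv:2107.14670

[19] Yuan Y., Global solutions to special Lagrangian equations, *Proc. Amer. Math. Soc.* **134** (2006), 1355–1358
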